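# The Survival of the Inflaton to the Second-Level Preheating

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when a real inflaton with potential $\lambda\phi^4/4$ and large non-minimal coupling $\xi$ keeps its energy through the quadratic regime, so that preheating in the quartic regime can begin. The condition proposed earlier, $g/\xi<0.02$, tests one zero crossing and one daughter field with coupling $g$. We include all crossings and the fluctuations of the inflaton itself. In linear theory, the fraction of energy in fluctuations is $\lambda\exp[\xi\Gamma+o(\xi)]$ as $\xi\to\infty$, which gives a sharp threshold. We obtain the growth exponent and the spectrum of the inflaton's self-resonance in closed form at large amplitude. The second level then requires $\xi<\mathrm{const}\times\ln(1/\lambda)$, even for $g=0$. For larger $\xi$, the coherent stage ends at an amplitude that exceeds $M_p/\xi$ by a factor growing as $[\xi/\ln(1/\lambda)]^{1/6}$, up to a logarithm. For small $g/\lambda$, we also fix the long-wavelength exponent of the daughter field to about ten percent. Extrapolated to the CMB normalization, these results suggest $\xi\lesssim10^3$ and, for $\xi$ of a few hundred, $g/\xi\lesssim2\times10^{-8}$.

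## I. Introduction

After non-minimally coupled quartic inflation [1], the inflaton oscillates first in a quadratic and later in a quartic potential. Preheating in these two potentials separately is described in Refs. [2, 3]. Ref. [4] calls the two stages the first and second levels of preheating and asks when the second one is reached. By comparing the inflaton energy with the energy given to a daughter scalar in one zero crossing, it obtains the condition $g/\xi<0.02$. It concludes that large $\xi$ favors the second level.

Several works go beyond one crossing. Refs. [5, 6] follow the production of gauge bosons through many crossings. Ref. [7] treats a scalar daughter field with random phases and finds that the duration of its resonance is proportional to $g\xi/\lambda$.

The inflaton also produces its own quanta, because its mass drops to zero at each crossing [5, 8]. Ref. [5] computes this production without Bose enhancement, and Refs. [9, 10] study the linear resonance numerically. The closest work to ours is the lattice study of Ref. [11]. It finds that at large $\xi$ the fluctuations overtake the zero mode when $\phi\sim M_p/\xi$. To our knowledge, the cumulative self-resonance has not been solved analytically, and the dependence of this endpoint on $\xi$ and $\lambda$ has not been derived.

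In this paper, we apply the energy test of Ref. [4] to the whole first level. The first level lasts of order $\xi$ oscillations, so large $\xi$ gives a weak resonance a long time to act. This reverses the conclusion of Ref. [4] and places an upper bound on $\xi$. It also shows that the endpoint found in Ref. [11] does not scale as $M_p/\xi$ asymptotically.

Section II derives the growth exponents and the condition for the second level. Section III contains numerical estimates, a comparison with earlier work, and the limits of the analysis. Section IV is a summary. The proof of the growth law and two integrals are given in the Appendixes.

## II. The Preheating with a non-minimally coupled inflaton

### A. Inflation and the oscillating background

We consider the Jordan-frame action

$$
S_J=\int d^4x\sqrt{-g_J}\left[\frac{M_p^2+\xi\phi^2}{2}R-\frac{(\partial\phi)^2}{2}-\frac{\lambda}{4}\phi^4-\frac{(\partial\psi)^2}{2}-\frac g4\phi^2\psi^2\right], \tag{1}
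$$

with $g\ge0$ and no background for $\psi$. The daughter field has mass squared $g\phi^2/2$, as in the mode equations of Ref. [4]. Let $\chi$ be the canonical inflaton in the Einstein frame, and define

$$
\gamma^2=\xi(1+6\xi),\quad \epsilon=\frac1{1+6\xi},\quad x=\frac{\gamma\phi}{M_p},\quad y=\frac{\gamma\chi}{M_p},\quad r=\frac{g}{2\lambda}. \tag{2}
$$

We measure time and length in units of $\gamma/(\sqrt\lambda M_p)$, and energy density in units of $\lambda M_p^4/\gamma^4$. The conformal factor, the field redefinition and the potential become

$$
\Omega^2=1+\epsilon x^2,\qquad \frac{dy}{dx}=\frac{\sqrt{1+x^2}}{\Omega^2},\qquad u(y)=\frac{x^4}{4\Omega^4}. \tag{3}
$$

The background obeys $\ddot y+3H\dot y+u'=0$. If we write its energy density as $E=\dot y^2/2+u\equiv B^2/4$, then

$$
H=\frac{B}{2\sqrt3\,\gamma},\qquad \frac{d}{dt}\frac1B=\frac{\sqrt3}{4\gamma}\,\frac{\dot y^2}{E}. \tag{4}
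$$

For $\xi\to\infty$ at fixed $B$, both $\epsilon$ and $H$ vanish and the motion is periodic. We call this the frozen background. Between two zero crossings it is

$$
x^2=B\sin\vartheta,\qquad dt=\frac{n\,d\vartheta}{\sqrt2},\qquad n=\sqrt{1+x^{-2}},\qquad 0\le\vartheta\le\pi . \tag{5}
$$

The amplitude of $\phi$ is therefore $\tilde\phi=\sqrt{B/6}\,M_p/\xi$. The critical amplitude $M_p/\xi$ of Ref. [4] corresponds to $B=6$. The quadratic regime is $B\gg1$, where the inflaton mass is $m=\sqrt2$.

Let $T(B)$ be the time between crossings, and let $1+w=\langle\dot y^2\rangle/E$, where the brackets denote the average over this time. First-order averaging [12] of Eq. (4) gives

$$
dt=-\frac{4\sqrt2\,\xi\,dB}{(1+w)B^2},\qquad \frac{d\ln B}{d\ln a}=-\frac32(1+w). \tag{6}
$$

Since $|y|\le |x|\sqrt{1+x^2}$, the virial theorem gives $\langle\dot y^2\rangle=\langle yu'\rangle\le4\langle u\rangle$, so $w\le1/3$. Differentiating $n$ with respect to $B$, we then find

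$$
\frac{d\ln T}{d\ln a}=\frac34(1+w)\left\langle\frac1{1+x^2}\right\rangle<1 . \tag{7}
$$

For large $B$, the quantities $T-\pi/\sqrt2$, $w$ and $d\ln T/d\ln a$ are all $O(\ln B/B)$.

### B. The growth of the fluctuations

Let $Q$ be the Mukhanov–Sasaki variable of the inflaton and $p=k/a$ the physical momentum. The exact linear equations are

$$
\ddot Q+3H\dot Q+\left(p^2+u''+\mathcal M\right)Q=0,\qquad \mathcal M=-\frac1{\gamma^2a^3}\frac{d}{dt}\frac{a^3\dot y^2}{H}, \tag{8}
$$

$$
\ddot\psi+\left(3H-\frac{2\dot\Omega}{\Omega}\right)\dot\psi+\left(p^2+\frac{rx^2}{\Omega^2}\right)\psi=0 . \tag{9}
$$

The inflaton mass term is

$$
u''=\frac{2-W}{\Omega^2}-\frac{4\epsilon x^4}{\Omega^4(1+x^2)},\qquad W=\frac1{1+x^2}+\frac1{(1+x^2)^2}. \tag{10}
$$

The function $W$ describes the dip of the mass at each crossing. At fixed $r$, the coupling $\lambda$ does not appear in Eqs. (8) and (9). It enters only the energy of the canonically normalized fluctuations $f=Q$ or $\psi$,

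$$
\rho_f=\frac\lambda2\int\frac{d^3p}{(2\pi)^3}\left\langle|\dot f|^2+(p^2+1)|f|^2\right\rangle . \tag{11}
$$

Here the brackets denote the quantum expectation value. We integrate over $\xi^{-N}<p<\xi^N$ with any fixed $N>1$. Using another positive quadratic form, or subtracting the vacuum energy, does not change a positive growth exponent.

We set $t=0$ when $\epsilon B$ equals a small constant, which happens a bounded time after inflation. We allow any homogeneous and isotropic state whose energy per mode at that time is at most $e^{o(\xi)}$. The vacuum is such a state.

On the frozen background, the mode equations become the Hill equations

$$
\ddot Q+(p^2+2-W)Q=0,\qquad \ddot\psi+(p^2+rx^2)\psi=0 . \tag{12}
$$

Let $\mu_\phi(p,B)$ and $\mu_\psi(p,B)$ be their non-negative Floquet exponents. For a mode that has momentum $p$ when $B$ has fallen to the value $A$, we define

$$
S(p,A)=8\sqrt2\int_A^\infty\mu\!\left(p\frac{a_A}{a_B},B\right)\frac{dB}{(1+w)B^2},\qquad \Gamma(A)=\sup_{p\ge0}S(p,A). \tag{13}
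$$

By Eq. (6), $\xi S=2\int\mu\,dt$. In Appendix 1 we prove that, for each of the two fields and for fixed $A>0$ and $r$,

$$
\lim_{\xi\to\infty}\frac1\xi\ln\frac{\rho_f}{\lambda E}\bigg|_{B=A}=\Gamma(A). \tag{14}
$$

Integrating a local Floquet exponent is a familiar approximation [2, 13], and slowly perturbed Hill equations have a rigorous WKB theory [14]. The purpose of the proof is to control the first oscillations, the metric term $\mathcal M$ and the interference between bands, with no assumption on phases.

Because $\mu\ge0$, the function $\Gamma(A)$ can only grow as $A$ decreases.

### C. The First-Level Preheating, The Self-Resonance

We first show that physical modes never meet the first instability band of $Q$. Its edges are the lowest eigenvalues $p^2$ of $-\partial_t^2-u''$ on the interval from a crossing to a turning point, with the two mixed boundary conditions [15].

One edge is $p^2=0$, with the positive eigenfunction $\dot y$. For the other edge we use $y$ as a trial function. Since $u''=2-W$ increases with $|y|$,

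$$
\int(\dot y^2-u''y^2)\,dt=\int(yu'-y^2u'')\,dt<0 .
$$

The first band therefore lies in $p^2\le0$.

For the higher bands, consider $\ddot f+(\omega^2+V)f=0$ with real $T$-periodic $V$ and small $\delta=\omega^{-1}\int_0^T|V|\,dt$. We write $f=\alpha e^{-i\omega t}+\beta e^{i\omega t}$ and iterate the equations for $\alpha$ and $\beta$ once. The monodromy matrix has a diagonal element $\sqrt{1+b^2}\,e^{-i\Phi}$ and off-diagonal elements of modulus $b$, where

$$
b=\frac1{2\omega}\left|\int_0^TVe^{-2i\omega t}dt\right|+O(\delta^2),\qquad \Phi=\omega T+\frac1{2\omega}\int_0^TV\,dt+O(\delta^2). \tag{15}
$$

Its trace gives

$$
\sinh^2(\mu T)=\max\left[\,0,\;b^2-(1+b^2)\sin^2\Phi\,\right]. \tag{16}
$$

Thus $\mu T=O(\delta)$, and $\mu$ vanishes unless $\omega T$ is within $O(\delta)$ of a multiple $j\pi$. Inside a band, $\mu T$ is approximately the semicircle $\sqrt{b^2-(\Phi-j\pi)^2}$. Errors of order $\delta^2$ in $b$ and $\Phi$ change its area by $O(\delta^3)$. A mode that drifts across the band therefore gains

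$$
2\int\mu\,dt=\frac{\pi b^2+O(\delta^3)}{T|\dot\Phi|}, \tag{17}
$$

where $\dot\Phi$ is computed from the explicit terms of Eq. (15).

For the inflaton, $\omega^2=p^2+2$ and $V=-W$. At large $B$, band $j\ge2$ is located at

$$
\omega=\sqrt2\,j,\qquad p=p_j\equiv\sqrt{j^2-1}\;m .
$$

Appendix 2 shows that $\int_0^TW\,dt$ and its derivative with respect to $\ln B$ are $O(\ln B/B)$. It also gives, at fixed $j$,

$$
b=\frac{L_j}{2jB}+O\!\left(\frac{\ln^2B}{B^2}\right),\qquad L_j=\ln(8B)+2-2\sum_{i=1}^j\frac1{2i-1}. \tag{18}
$$

Up to relative errors $O(\ln B/B)$, we have $T=\pi/\sqrt2$ and

$$
|\dot\Phi|=\frac{THp^2}{\omega}=\frac{\pi(j^2-1)}{j}H,\qquad H=\frac{B}{6\sqrt2\,\xi}.
$$

By Eq. (17), crossing band $j$ at amplitude $B$ contributes to $S_\phi$ the amount

$$
s_j(B)=\frac{3L_j^2}{\pi j(j^2-1)B^3}\left[1+O\!\left(\frac{\ln B}{B}\right)\right]. \tag{19}
$$

To sum over the bands we need a bound that is uniform in $j$. From here on, $C$ and $c$ denote positive constants independent of $\xi$. In band $j$ we have $\delta\le C\ln B/(jB)$ and $|d(\omega T)/dt|\ge cjH$. The mode spends a time at most $C\delta/(jH)$ in the band, with $\mu\le C\delta$. Hence $s_j\le C\ln^2B/(j^3B^3)$, which is summable.

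By Eq. (6), a mode with final momentum $p<p_j$ crossed band $j$ at $B=A(p_j/p)^{3/2}[1+o(1)]$. For $A\to\infty$ and $p\ne p_j$, dominated convergence gives the spectrum

$$
S_\phi(p,A)=\frac{3\ln^2A}{\pi A^3}\left[\sum_{j\ge2,\;p_j>p}\frac{(p/p_j)^{9/2}}{j(j^2-1)}+o(1)\right]. \tag{20}
$$

The logarithm of the occupation number is thus a sawtooth. It rises as $p^{9/2}$ and drops at $p=\sqrt3\,m,\ \sqrt8\,m,\dots$, where modes are still crossing a band.

For $p>p_2$, the sum is at most $\sum_{j\ge3}1/[j(j^2-1)]=1/12$. For $p\to p_2$ from below, it exceeds $1/6$. The supremum is therefore reached just below $p_2$, and we obtain

$$
\boxed{\;\Gamma_\phi(A)=\frac{\ln^2A}{2\pi A^3}\,[c_*+o(1)],\qquad c_*=\sum_{j\ge2}\frac{6}{j(j^2-1)}\left(\frac3{j^2-1}\right)^{9/4}=1.03\ldots\;} \tag{21}
$$

The second band supplies about 97% of the exponent. Keeping only this band, but retaining the constant in $L_2$, gives

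$$
\Gamma_\phi(A)\ge\frac{\left[\ln(8A)-\tfrac23\right]^2}{2\pi A^3}\left[1-O\!\left(\frac{\ln A}{A}\right)\right]. \tag{22}
$$

Since $\Gamma_\phi$ is positive at large $A$ and cannot decrease as $A$ decreases, it is strictly positive for every $A>0$.

### D. The First-Level Preheating, The Daughter Field

We now take $r$ small and start with $p=0$. Define $\tau=\sqrt2\,t$ and $q=rB/2$. When $r\to0$ at fixed $q$, the amplitude $B$ diverges and Eq. (12) becomes

$$
\frac{d^2\psi}{d\tau^2}+q\,|\sin\tau|\,\psi=0 . \tag{23}
$$

If $\hat\mu(q)$ is the Floquet exponent of this equation, then $\mu_\psi\to\sqrt2\,\hat\mu$.

Lyapunov's criterion [15] states that $\ddot f+Pf=0$ has $\mu=0$ if $P\ge0$ and $T\int_0^TP\,dt\le4$. Hence $\mu_\psi(0,B)$ vanishes for small $q$, uniformly in $B\ge A$. Also $\mu_\psi\le C\sqrt q$ at all momenta, by the energy estimate of Appendix 1 with $1+rB$ replaced by $rB$. Dominated convergence in Eq. (13) gives

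$$
\lim_{r\to0}\frac{S_\psi(0,A)}{r}=8I,\qquad I=\int_0^\infty\hat\mu(q)\,\frac{dq}{q^2}. \tag{24}
$$

Appendix 3 uses three exact sum rules to show that

$$
0.46<8I<0.57 . \tag{25}
$$

No other momentum grows parametrically faster. To see this, fix a small constant $c$. The range $B\ge c/r$ contributes $O(r)$ to $S_\psi$, because $\mu_\psi\le C\sqrt{rB}$.

For $A\le B\le c/r$, Lyapunov's criterion gives $\mu_\psi=0$ when $pT\le1$. When $pT>1$, we use Eq. (16) with $\omega=p$, so that $\delta\le CrB/j$ in band $j$. By Eq. (7), $d\ln(pT)/d\ln a$ is negative and bounded away from zero for $B\ge A$. Each band is therefore crossed at most once, and contributes at most

$$
\frac{C\delta^2}{jH\xi}\le\frac{Cr^2B}{j^3}\le\frac{Cr}{j^3}.
$$

Summing over $j$, we find for sufficiently small $r$

$$
0.46\,r\le\Gamma_\psi(A)\le Cr . \tag{26}
$$

### E. The Second-Level Preheating, The Condition for the Quartic Regime

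As in Ref. [4], we say that the second level is reached if the energy of the produced quanta, computed in linear theory, is still below the inflaton energy at $\tilde\phi=M_p/\xi$. Let $\ell=\ln(1/\lambda)$. Equation (14) reads

$$
\frac{\rho_f}{E}=\exp\left[\xi\Gamma(A)-\ell+o(\xi)\right]. \tag{27}
$$

Take $\xi\to\infty$ with $r$ and $\sigma=\xi/\ell$ fixed. The total energy fraction at $A=6$ tends to zero if

$$
\boxed{\;\xi\,\max\left[\Gamma_\phi(6),\,\Gamma_\psi(6)\right]<\ln\frac1\lambda\;} \tag{28}
$$

and it diverges if the inequality is strictly reversed. Because $\Gamma$ is monotonic, the test at $A=6$ is stronger than the test at any earlier amplitude. Equation (28) replaces the condition $g/\xi<0.02$, and it has three consequences.

First, $\Gamma_\phi(6)$ is a strictly positive pure number. For every $g$, including $g=0$, the second level requires

$$
\xi\le\frac{\ln(1/\lambda)}{\Gamma_\phi(6)} . \tag{29}
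$$

In particular, it is absent for sufficiently large $\xi$ at any fixed $\lambda$. A different convention for the start of the quartic regime changes only the constant.

Second, when $\sigma$ is large, self-resonance exhausts the inflaton energy at the amplitude $A_*$ where $\sigma\Gamma_\phi=1$. Inverting Eq. (21) gives

$$
A_*\simeq\left(\frac{c_*\,\sigma\ln^2\sigma}{18\pi}\right)^{1/3},\qquad \tilde\phi_*=\sqrt{\frac{A_*}{6}}\;\frac{M_p}{\xi}\;\propto\;\sigma^{1/6}(\ln\sigma)^{1/3}\,\frac{M_p}{\xi}. \tag{30}
$$

Linear theory cannot hold beyond this point, which lies deep in the quadratic regime.

Third, for small $r$, Eq. (26) shows that the daughter field exhausts the inflaton energy unless

$$
\frac g\xi\le4.4\,\frac{\lambda}{\xi^2}\,\ln\frac1\lambda . \tag{31}
$$

By the upper bound in Eq. (26), this dependence on the couplings is sharp up to the numerical factor.

## III. The Additional Features

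### A. The CMB-normalized model

The numbers in this subsection are estimates. They use the asymptotic formulas at finite $\xi$ and ignore the prefactor in Eq. (27).

We take $\xi^2/\lambda=2.1\times10^9$ [4]. The leading term of Eq. (22) at $A=6$ is $7.6\times10^{-3}$. Equation (29) is then saturated at $\xi\approx10^3$, where $\ell\approx7.6$. Since $\ln A/A$ is not very small at $A=6$, only the order of magnitude is meaningful.

Equation (31) becomes $g/\xi\lesssim2\times10^{-9}\,\ell$. For $\xi=300$ we have $\ell\approx10$, so

$$
\frac g\xi\lesssim2\times10^{-8}. \tag{32}
$$

This is six orders of magnitude below the single-crossing bound. At this threshold $r\approx0.07$, and the main resonance occurs near $B=\pi/r\approx40$, where the small-$r$ formula should apply.

For $r\gtrsim1$, Eq. (28) still holds, but we have not evaluated $\Gamma_\psi$. The known broad resonance [2, 6, 7] gives a growth factor of order one per crossing. There are roughly $0.4\,\xi$ crossings before $A=6$, so we do not expect larger $g$ to restore the second level at this value of $\xi$.

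### B. The comparison with earlier results

Without Bose enhancement, Ref. [5] finds that inflaton quanta become dominant when the amplitude of $\chi$ is $3.7(\lambda/0.25)^{1/2}$ times $\sqrt{2/3}\,M_p/\xi$. That mechanism ends the first level only for $\lambda\gtrsim0.02$. In contrast, Eq. (30) depends on $\lambda$ only through a logarithm, so the resonance remains effective at weak coupling.

The power $1/6$ in Eq. (30) varies slowly over the range $\xi=100$ to $2000$ displayed in Ref. [11]. Our result is thus compatible with the observation $\phi_*\sim M_p/\xi$, and it predicts the departure from that scaling. A lattice calculation could test it most directly through the spectrum in Eq. (20).

The scaling of the daughter exponent with $g\xi/\lambda$ is due to Ref. [7], whose random-phase estimate corresponds to about $0.64\,r\xi$ in our notation. Equations (24) and (25) give the controlled coefficient for long wavelengths, including the last bands, where the phases are not random.

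### C. The limits of the analysis

Equation (28) is a statement about linear theory. When it fails, the picture of a homogeneous inflaton with small fluctuations is inconsistent before the quartic regime, but we do not determine how much condensate remains. When it holds, rescattering could still end the linear stage earlier than our test indicates.

Ref. [10] reports efficient self-resonance driven by metric perturbations. These are included in Eq. (8) and do not change the exponent, although they can affect the prefactor at finite $\xi$.

We have treated Eq. (1) as given, with constant couplings and a real inflaton. The dominant resonant momentum is $\sqrt3\,m=\sqrt\lambda\,M_p/\xi$ in physical units, which is below the cutoff $M_p/\xi$ at weak coupling. However, Ref. [11] argues that collective effects invalidate the effective theory after the zero mode decays, once $\xi$ exceeds a few hundred. Decays or self-interactions of $\psi$ could weaken Eq. (31), but they do not enter Eq. (29).

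## IV. Summary

In this paper, we followed the inflaton and daughter fluctuations through the entire first level of preheating. At large $\xi$, their energy fraction is $\lambda\exp[\xi\Gamma+o(\xi)]$, and the second level is reached in linear theory under the condition in Eq. (28).

The dip of the inflaton mass at each crossing produces resonance bands at $p=\sqrt{j^2-1}\,m$, with the total exponent $\Gamma_\phi\simeq1.03\ln^2A/(2\pi A^3)$. This resonance removes the second level when $\xi/\ln(1/\lambda)$ exceeds a constant, whatever the value of $g$. The daughter field adds a bound on $g\xi/\lambda$. Thus large $\xi$ acts against the second level, and the single-crossing condition is not sufficient.

## Appendixes

### 1. The proof of the growth law

Equations (8) and (9) have the form $\ddot f+h\dot f+(p^2+V)f=0$. From Eqs. (3) and (4),

$$
x^2/\Omega^2\le B,\qquad |\dot y|\le B/\sqrt2,\qquad |u'|\le B,\qquad |\dot\Omega/\Omega|\le H .
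$$

The background equations give

$$
\mathcal M=\frac{2\dot yu'}{\gamma^2H}+\frac{3\dot y^2}{\gamma^2}-\frac{\dot y^4}{2\gamma^4H^2}=O(H).
$$

Since $u''$ is bounded, we have $|h|\le5H$ and $|V|\le C(1+rB)$ for all $t\ge0$.

**Early times and large momenta.** Define the exact phase by $\dot y=(B/\sqrt2)\cos\vartheta$ and $x|x|/\Omega^2=B\sin\vartheta$. It obeys

$$
\dot\vartheta=\frac{\sqrt2\,|x|}{\Omega^2\sqrt{1+x^2}}+\frac32H\sin2\vartheta .
$$

For $B\ge2$ and small $\epsilon B$, we have $|\dot\vartheta|\le2$ everywhere, and $\dot\vartheta\ge1/2$ wherever $|\sin\vartheta|\ge1/2$. Hence $\dot y^2\ge3E/2$ during a fixed fraction of the time. Equation (4) then gives $B\le C\xi/(1+t)$.

The quantity $\mathcal E=|\dot f|^2+(p^2+1+rB)|f|^2$ satisfies

$$
\left|\frac{d\ln\mathcal E}{dt}\right|\le CH+\frac{C(1+rB)}{\sqrt{p^2+1+rB}} . \tag{33}
$$

The first term integrates to $O(\ln\xi)$. Fix a large $B_1$. Over the stage $B\ge B_1$, the second term integrates to at most $C\xi/\sqrt{B_1}$. Over $A\le B\le B_1$, it integrates to at most $C(B_1)\,\xi/p$, where $p$ is the final momentum. The same estimates apply to $2\int\mu\,dt$.

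It therefore suffices to treat bounded $p$ and $A\le B\le B_1$, and to let $B_1\to\infty$ at the end. In the next two steps, $S$ denotes the integral in Eq. (13) truncated at $B_1$.

**Complex momenta.** Let $z$ be the final value of $p^2$, let $\mathsf T(z)$ be the transfer matrix from $B_1$ to $A$, and put

$$
v_\xi(z)=\frac2\xi\ln\|\mathsf T(z)\| .
$$

Cutting at the zero crossings writes $\mathsf T$ as a product of $O(\xi)$ factors. Apart from two bounded end factors, each is the frozen monodromy matrix plus $O(1/\xi)$. The parameters change by $O(1/\xi)$ from one factor to the next.

For non-real $z$, no Floquet multiplier has modulus one. Otherwise the corresponding solution would give

$$
0=\mathrm{Im}\,[\bar f\dot f]_0^T=-\mathrm{Im}(p^2)\int_0^T|f|^2dt .
$$

The multipliers thus have moduli $e^{\pm\mu T}$, with $\mu$ bounded away from zero, and the eigenvectors are smooth in $B$.

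In the local eigenbasis, each factor is diagonal up to $O(1/\xi)$. Let $f_\pm$ be the growing and decaying components. The cone $|f_-|\le|f_+|$ is invariant, and inside it $|f_+|$ is multiplied by $e^{\mu T}[1+O(1/\xi)]$ at each step. No vector grows faster. Summing the logarithms with Eq. (6), we obtain $v_\xi(z)\to S(z)$ for every non-real $z$.

**Real momenta.** We use subharmonicity, a standard tool for Lyapunov exponents [16]. Since $\mathsf T$ is entire in $z$, the function $v_\xi$ is subharmonic. It is locally bounded uniformly in $\xi$: above by Gronwall's inequality, and below because $|\det\mathsf T|$ is bounded below. The limit $S$ is continuous in the whole plane and harmonic off the real axis.

Let real points $z_\xi$ tend to $z_0$. We bound $v_\xi(z_\xi)$ by its mean over a small disc, apply bounded convergence, and shrink the disc. This gives

$$
\limsup v_\xi(z_\xi)\le S(z_0). \tag{34}
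$$

Next take an upper half-disc whose diameter is a real interval $K$. Let $\varpi$ be the harmonic measure of its boundary seen from an interior point $z_1$. Then

$$
v_\xi(z_1)-S(z_1)\le\int(v_\xi-S)\,d\varpi .
$$

The left side and the contribution of the arc tend to zero, so $\liminf\int_K(v_\xi-S)\,d\varpi\ge0$. Together with Eq. (34), this implies $v_\xi\to S$ in measure on $K$. Cancellations between bands are therefore confined to a set of momenta whose measure tends to zero.

**The energy.** The symmetrized covariance matrix $\mathsf C$ of $(f,\dot f)$ evolves by $\mathsf C\mapsto\mathsf T\mathsf C\mathsf T^{\top}$. Its initial trace is at most $e^{o(\xi)}$, and the uncertainty principle bounds its determinant from below. Both of its eigenvalues are thus $e^{o(\xi)}$.

The final energy of a mode is consequently $e^{o(\xi)}$ times the squared norm of its full transfer matrix. In Eq. (11), the upper bound in Eq. (14) follows from Eqs. (33) and (34). The lower bound follows from convergence in measure on an interval where $S$ is close to its supremum. This proves Eq. (14).

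### 2. The Fourier integral of the mass dip

Put $v=x^2=B\sin\vartheta$ and

$$
\mathcal F(v)=nW=v^{-1/2}\left[(1+v)^{-1/2}+(1+v)^{-3/2}\right].
$$

This function satisfies $|\mathcal F-1/v|\le C/v^2$ and $|v\mathcal F'|\le2\mathcal F$. We split its integral as

$$
\int_0^{\pi/2}\mathcal F\,d\vartheta=\frac1B\int_0^B\mathcal F\,dv+\int_0^B\mathcal F\left(\frac1{\sqrt{B^2-v^2}}-\frac1B\right)dv .
$$

In the first term,

$$
\int_0^B\mathcal F\,dv=2\,\mathrm{arsinh}\sqrt B+2\sqrt{\frac{B}{1+B}}=\ln(4B)+2+O(1/B).
$$

In the second term, replacing $\mathcal F$ by $1/v$ gives $(\ln2)/B$, with an error $O(B^{-2})$. The total is $[\ln(8B)+2]/B+O(B^{-2})$. Together with the bound on $v\mathcal F'$, this proves the estimates for $\int_0^TW\,dt$ used in Section II C.

The identity $(1-\cos2j\vartheta)/\sin\vartheta=2\sum_{i=1}^j\sin(2i-1)\vartheta$ gives, at fixed $j$,

$$
\int_0^{\pi/2}\mathcal F\,(1-\cos2j\vartheta)\,d\vartheta=\frac2B\sum_{i=1}^j\frac1{2i-1}+O(B^{-2}).
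$$

In band $j$ we have $2\omega t=2j\vartheta+O(\ln B/B)$. Therefore

$$
\int_0^TWe^{-2i\omega t}dt=\frac{\sqrt2\,L_j}{B}+O\!\left(\frac{\ln^2B}{B^2}\right),
$$

and Eq. (18) follows from Eq. (15).

### 3. The sum rules for the daughter field

We use the Poisson representation behind the trace formulas for Hill's equation [17]. Let $\varrho=|\sin\tau|$, $\varrho_0=\langle\varrho\rangle=2/\pi$ and $\nu(\zeta)=\hat\mu(\zeta^2)$. Define the moments

$$
M_k=\int_0^\infty\nu(\zeta)\,\zeta^{-k}d\zeta,\qquad\text{so that}\qquad I=2M_3 .
$$

A Floquet solution of Eq. (23) with a multiplier of modulus one satisfies $\int|\psi'|^2=q\int\varrho|\psi|^2$, which requires $q\ge0$. Hence $\nu$ is positive and harmonic for $\mathrm{Im}\,\zeta>0$. It is continuous up to the real axis and even there, so

$$
\frac{\nu(is)}s=\beta_0+\frac2\pi\int_0^\infty\frac{\nu(\zeta)\,d\zeta}{\zeta^2+s^2}. \tag{35}
$$

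The WKB limit $s\to\infty$ fixes $\beta_0=\langle\sqrt\varrho\rangle=0.76276$, which is an Euler beta integral. Since $\nu$ vanishes on the real axis near the origin, the right side expands as

$$
\beta_0+\frac2\pi\left(M_2-s^2M_4+s^4M_6-\dots\right).
$$

To expand the left side, write the logarithmic derivative of the growing solution as $\nu+\eta$, with $\eta$ periodic and of zero mean. The Riccati equation gives

$$
\nu^2=s^2\varrho_0-\langle\eta^2\rangle,\qquad \eta'+2\nu\eta+\eta^2-\langle\eta^2\rangle=s^2(\varrho-\varrho_0).
$$

Let $\partial^{-1}$ denote the zero-mean antiderivative of the zero-mean part. On $[0,\pi]$, define

$$
F=\partial^{-1}\varrho=1-\cos\tau-\frac{2\tau}\pi,\qquad G=\partial^{-1}F=\frac{\tau(\pi-\tau)}\pi-\sin\tau+\frac2\pi-\frac\pi6 .
$$

Iteration yields

$$
\eta=s^2\left[F-2\nu G+4\nu^2\partial^{-1}G-s^2\partial^{-1}(F^2)\right]+O(s^5).
$$

After integration by parts, $\nu^2=\varrho_0s^2-c_2s^4+c_3s^6+\dots$, with

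$$
c_2=\langle F^2\rangle=\frac56-\frac8{\pi^2},\qquad c_3=\langle(\varrho+3\varrho_0)G^2\rangle=\frac{4\pi}{45}-\frac5{6\pi}.
$$

Comparison with Eq. (35) gives the three sum rules

$$
M_2=\frac\pi2\left(\sqrt{\varrho_0}-\beta_0\right)=0.05517,\qquad M_4=\frac{\pi c_2}{4\sqrt{\varrho_0}}=0.022408,
$$

$$
M_6=\frac{\pi}{4\sqrt{\varrho_0}}\left(c_3-\frac{c_2^2}{4\varrho_0}\right)=0.013575 .
$$

Hölder's inequality gives $M_4^{3/2}M_6^{-1/2}\le M_3\le(M_2M_4)^{1/2}$. Hence $0.0575<I<0.0704$, which proves Eq. (25).
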